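\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[Online containers of optimal size]{Online containers of optimal size,
with an application to list colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saxton and Thomason proved that the independent sets of an $r$-uniform
hypergraph with small co-degrees lie in a few containers, which can be built
online and have degree measure at most about $1-1/r!$. We reduce this to
$1-1/r$, which is best possible, using a weaker hypothesis and smaller
fingerprints.

The source of the improvement is a theorem that needs no hypothesis. Every
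family of sets has online containers whose measure is essentially the largest
proportion of a sparse random set that a member of the family can capture. The
same algorithm gives fingerprints whose size is linear in the uniformity, and
it converts any container theorem with fingerprints into an online one.

As an application, we show that the Saxton--Thomason lower bound on the list
chromatic number of regular hypergraphs holds without regularity.
\end{abstract}

\maketitle

\section{Introduction}

By an $r$-graph we mean an $r$-uniform hypergraph $G$ with $r\ge2$, with at
least one edge, and with vertex set $[n]=\{1,\ldots,n\}$. A set of vertices is
independent if no edge lies inside it. A container theorem attaches to each
independent set $I$ a small subset $T$, its \emph{fingerprint}, and a superset
$C(T)$, its \emph{container}, which depends on $T$ alone. Small fingerprints
mean few containers, and one wants the containers to be small as well.

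For graphs the idea is due to Kleitman and Winston~\cite{KW} and to
Sapozhenko~\cite{Sap}. The general theorems were found by Balogh, Morris and
Samotij~\cite{BMS} and by Saxton and Thomason~\cite{ST1}. Later work has
shortened the proofs~\cite{CS,NP} and has improved the dependence
on~$r$; see Balogh and Samotij~\cite{BS}, Campos and Samotij~\cite{CS}, and
Campos and Cheng~\cite{CC}.

In~\cite{ST2}, Saxton and Thomason obtained containers with a further property.
A function $C:\mathcal P[n]\to\mathcal P[n]$ is \emph{online} if
\[
C(T)\cap[w]=C(T\cap[w])\cap[w]\qquad\text{for all $T\subset[n]$ and $w\in[n]$.}
\]
This is the property that lets one study vertices of very different degrees
separately. Their online containers omit only about $1/r!$ of the degree
measure, though every independent set omits at least $1/r$. The gap can be
closed by iterating the construction, but iteration loses the online property.
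The later theorems just cited do not supply this property either.

Our aim is to close the gap while remaining online. We keep the one-pass
framework of~\cite{ST2}, but the decisions within it are now made by comparing
two conditional expectations. The resulting algorithm needs no hypergraph at
all, and its analysis takes a few lines.

\subsection{Containers}

We use the notation of~\cite{ST2}. The number of edges containing a set
$\sigma$ is $d(\sigma)$, and the average degree is $d$, so $e(G)=nd/r$. The
\emph{degree measure} of $S\subset[n]$ is $\mu(S)=(1/nd)\sum_{v\in S}d(v)$. For
$2\le j\le r$, let $d^{(j)}(v)$ be the largest degree of a $j$-set containing
$v$. Given $\tau>0$, define $\delta_j$ by
$\delta_j\tau^{j-1}nd=\sum_vd^{(j)}(v)$. Our co-degree function is
\[
\gamma(G,\tau)=\frac1r\sum_{j=2}^r\binom{r-1}{j-1}\delta_j .
\]
A hypergraph is $b$-degenerate if every non-empty induced subgraph has a vertex
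of degree at most~$b$. Logarithms are natural unless a base is shown.

Here is the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be an $r$-graph, and let $0<\tau<1$ and $\zeta>0$ satisfy
$\gamma(G,\tau)\le\zeta^2$. Then there is an online function $C$ such that
every independent set $I$ has a subset $T$ with
\begin{itemize}
\item[(a)] $I\subset C(T)$,
\item[(b)] $\mu(T)\le2\tau$,
\item[(c)] $|T|\le2\tau n$, and
\item[(d)] $\mu(C(T))\le1-1/r+4\zeta$.
\end{itemize}
The same function serves for every $I$ such that $G[I]$ is
$\lfloor\zeta\tau^{r-1}e(G)/n\rfloor$-degenerate or
$e(G[I])\le2r\zeta\tau^re(G)$.
\end{thm}

The value $1-1/r$ cannot be lowered, because an $r$-partite $r$-graph has
independent sets of exactly this measure.

This contains \cite[Theorem~1.1]{ST2}. The hypothesis there is
$\delta(G,\tau)\le\zeta$, where
$\delta(G,\tau)=2^{\binom r2-1}\sum_j2^{-\binom{j-1}2}\delta_j$, and the
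conclusion is trivial unless $\tau<\zeta<1$. Every coefficient in
$\delta(G,\tau)$ is at least $2^{r-2}\ge\binom{r-1}{j-1}$. Hence
$\gamma(G,\tau/\zeta)\le\zeta\gamma(G,\tau)\le\zeta^2$, and we may apply
Theorem~\ref{thm:main} with $\tau/\zeta$ in place of $\tau$. All the sparse
sets allowed in~\cite{ST2} are then allowed here, and the bounds compare as
follows.
\[
\begin{array}{l|ccc}
 &\mu(T)&|T|&\mu(C(T))\\ \hline
\text{\cite[Theorem~1.1]{ST2}}&2r\tau/\zeta&2r\tau n/\zeta^2&1-1/r!+4\zeta+2r\tau/\zeta\\
\text{Theorem~\ref{thm:main}}&2\tau/\zeta&2\tau n/\zeta&1-1/r+4\zeta
\end{array}
\]

Although (d) is optimal in the worst case, one would like the right answer for
each individual hypergraph. The next theorem gives it. Let $\I$ be any
non-empty family of subsets of $[n]$, and let $\mu$ be any probability measure
on $[n]$. Write $\mu_{\max}=\max_v\mu(v)$. Let $R_\tau$ be the random set that
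contains each element of $[n]$ independently with probability $\tau$, and put
\[
\alpha(\tau)=\frac1\tau\,\E\max_{I\in\I}\mu(I\cap R_\tau).
\]

\begin{thm}\label{thm:random}
For any such $\I$ and $\mu$, and any $0<\tau<1$, there is an online function
$C$ such that every $I\in\I$ has a subset $T$ with
\begin{itemize}
\item[(a)] $I\subset C(T)$,
\item[(b)] $\mu(T)\le2\tau$,
\item[(c)] $|T|\le2\tau n$, and
\item[(d)] $\mu(C(T))\le\alpha(\tau)+2\mu_{\max}/\tau$.
\end{itemize}
\end{thm}

A standard use of containers is to bound $\alpha(\tau)$, and so to recover the
sparse random extremal theorems of Conlon and Gowers~\cite{CG} and
Schacht~\cite{Sch}. Theorem~\ref{thm:random} reverses this implication. In
uniform measure, the two directions together show that the theorem is
essentially optimal for every hypergraph (Proposition~\ref{prop:converse}).

We turn to the dependence on $r$. A \emph{cover} of a hypergraph $G$ is a
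family $\mathcal F$ of non-empty sets such that each edge contains a member of
$\mathcal F$. Let $W_p(G)$ be the minimum of
$\sum_{\sigma\in\mathcal F}p^{|\sigma|-1}$ over all covers. Up to a factor $p$,
this is the weight used in~\cite{CC,CS}.

\begin{thm}\label{thm:large}
Let $G$ be a hypergraph on $[n]$ whose edges are non-empty and have size at
most $r$. Let $0<p,\eps<1$. Then there is an online function $C$ such that
every independent set $I$ has a subset $T$ with
\begin{itemize}
\item[(a)] $I\subset C(T)$,
\item[(b)] $|T|\le64\eps^{-3}rpn$, and
\item[(c)] $|C(T)|\le n-(1-\eps)W_p(G)+\eps/(rp)$.
\end{itemize}
In particular, if $G$ is a $d$-regular $r$-graph and
\begin{equation}
d(\sigma)\le dp^{|\sigma|-1}\qquad\text{whenever $|\sigma|\ge2$,}
\tag{\dag}\label{eq:dag}
\end{equation}
then $|C(T)|\le(1-(1-2\eps)/r)\,n$.
\end{thm}

This improves on the known lemmas even if the online property is not wanted.
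Suppose we ask for containers of size $(1-1/2r)n$ in a regular $r$-graph
satisfying~\eqref{eq:dag}. The fingerprints of~\cite{CS} then have size
$O(r^3pn)$. The two lemmas of~\cite{CC} give $O(r^2pn)$ and
$O(r\log r\log n\cdot pn)$. Theorem~\ref{thm:large} gives $O(rpn)$. It does not
supersede those lemmas, which also show that $G[C]$ has a light cover, and its
proof relies on a switching argument from~\cite{CC}.

Conclusions about the edges inside a container can be made online too, at a
cost that does not depend on the uniformity.

\begin{thm}\label{thm:convert}
Let $\I$ be a family of subsets of $[n]$ that is closed under taking subsets.
Let $\mathcal S$ be a family of subsets of $[n]$ of size at most $k$, with a
set $D(S)\supset S$ given for each $S\in\mathcal S$. Suppose that every
$I\in\I$ satisfies $S\subset I\subset D(S)$ for some $S\in\mathcal S$. Let
$\mu$ be a probability measure on $[n]$ and let $0<\eps\le1$. Then there is an
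online function $C$ such that, for every $I\in\I$, there are $T\subset I$ and
$S\in\mathcal S$ with
\begin{itemize}
\item[(a)] $I\subset C(T)$,
\item[(b)] $|T|\le16(k/\eps)\log(4/\eps)$, and
\item[(c)] $\mu(C(T)\setminus D(S))\le\eps$ and $|C(T)\setminus D(S)|\le\eps n$.
\end{itemize}
\end{thm}

For example, the sparse containers of \cite[Corollary~1.3]{ST2}, which are
obtained there by iteration, can be replaced by online ones.

\begin{cor}\label{cor:sparse}
For $r\ge2$ and $0<\eps<1$ there is $c>0$ with the following property. Let
$0<\tau\le1$, and let $G$ be an $r$-graph with
$d(\sigma)\le cd\tau^{|\sigma|-1}$ whenever $|\sigma|\ge2$. Then there is an
online function $C$ such that every independent set $I$ has a subset $T$ with
$I\subset C(T)$, $|T|\le\tau n$ and $e(G[C(T)])\le\eps e(G)$.
\end{cor}

Two natural strengthenings of these results fail, as we show
in~\S\ref{sec:opt}. First, one cannot also require $\mu(T)$ to be small in
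Corollary~\ref{cor:sparse}. Secondly, no algorithm of the general form
described in~\cite{ST2} can reduce the factor $r$ in
Theorem~\ref{thm:large}(b) below order $\log r$. We have not determined the
correct factor between $\log r$ and~$r$.

\subsection{List colouring}

The \emph{list chromatic number} $\chi_l(G)$ is the least $\ell$ such that,
however each vertex is given a list of $\ell$ colours, the vertices can be
coloured from their lists with no monochromatic edge. Alon~\cite{A} showed that
for graphs it grows logarithmically with the average degree. For the $r$-graphs
in the next theorem, Saxton and Thomason~\cite[Theorem~1.4]{ST2} obtained the
constant $1/(r-1)^2$ in general and $1/(r-1)$ in the regular case. They
suggested in~\cite{ST1}, for simple hypergraphs (those in which two edges share
at most one vertex), that regularity should be unnecessary. This is so.

\begin{thm}\label{thm:list}
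Fix $r\ge2$. Let $G$ be an $r$-graph of average degree $d$ in which
$d^{(j)}(v)\le d^{(r-j)/(r-1)+o(1)}$ for all $v$ and all $2\le j\le r$. Then,
as $d\to\infty$,
\[
\chi_l(G)\ge\Bigl(\frac1{r-1}+o(1)\Bigr)\log_rd .
\]
\end{thm}

The constant is best possible for every $r$. Indeed, the complete $r$-partite
$r$-graph with classes of size $q$ satisfies the hypothesis with $d=q^{r-1}$,
and forbidding each colour on a random class shows that
$\chi_l\le\log_rq+2$. Among simple hypergraphs the constant is best possible
for $r\le3$, by a theorem of M\'eroueh and Thomason~\cite{MT}. For simple
hypergraphs with $r\ge4$ they propose a larger constant, which we do not prove.
Yang~\cite{Y} outlines an application of a different container technique to
list colourings of simple hypergraphs. We have not compared that outline with
Theorem~\ref{thm:list}, and claim no priority over it in the simple case.

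\section{The algorithm}

\subsection{The general form}\label{subsec:form}

The framework is that of \cite[\S2.1]{ST2}, with its two modes merged. A
\emph{rule} is a condition on a vertex $v$ and a subset of $[v-1]$. Given a
rule and an input $S\subset[n]$, start with $T=\emptyset$ and $C=[n]$, and
consider $v=1,\ldots,n$ in turn.
\begin{itemize}
\item If the rule fails for $v$ and the current set $T$, do nothing.
\item If it holds and $v\in S$, add $v$ to $T$.
\item If it holds and $v\notin S$, remove $v$ from $C$.
\end{itemize}
Call the outputs $T(S)$ and $C(S)$. Clearly $T(S)\subset S\subset C(S)$. The
function $C$ is online, since the first $w$ steps look only at $S\cap[w]$. By
induction on $v$, any input lying between $T(S)$ and $S$ produces the same run
as $S$. So, for any set $I$, the fingerprint $T=T(I)$ satisfies
\[
T\subset I\subset C(I)=C(T).
\]
This gives the online property and assertion~(a) in each of our theorems. The
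rule that never holds gives $T=\emptyset$ and $C=[n]$, and the rule that always
holds gives $T=C=I$. These two deal with the trivial cases below.

\subsection{The rule}

Choose $\tau_1,\ldots,\tau_n\in(0,1)$. We record a run by a vector $z$, where
\[
z_v=\begin{cases}
0&\text{if the rule fails at $v$, that is, $v\in C\setminus T$,}\\
1&\text{if $v$ is removed from $C$,}\\
1/\tau_v&\text{if $v$ is added to $T$.}
\end{cases}
\]
Let $x_1,\ldots,x_n$ be independent random variables, with $x_v=1/\tau_v$ with
probability $\tau_v$ and $x_v=0$ otherwise. Thus $\E x_v=1$.

\begin{lem}\label{lem:key}
Let $\Phi:\mathbb R^n\to\mathbb R$ be convex in each variable separately. Then
there is a rule such that $\Phi(z)\le\E\Phi(x)$ for every input.
\end{lem}

\begin{proof}
Put $\Phi_v=\E\Phi(z_1,\ldots,z_v,x_{v+1},\ldots,x_n)$, so that
$\Phi_0=\E\Phi(x)$ and $\Phi_n=\Phi(z)$. When $v$ is reached, consider the
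convex function
\[
\phi(y)=\E\Phi(z_1,\ldots,z_{v-1},y,x_{v+1},\ldots,x_n).
\]
The rule holds at $v$ if and only if $\phi(1/\tau_v)<\phi(0)$. This is a
legitimate rule because, by induction, $z_1,\ldots,z_{v-1}$ are determined by
$T\cap[v-1]$.

We have $\Phi_v=\phi(z_v)$ and
\[
\Phi_{v-1}=(1-\tau_v)\phi(0)+\tau_v\phi(1/\tau_v).
\]
If the rule fails then $z_v=0$, and $\phi(0)\le\Phi_{v-1}$. If it holds then
$\phi(1/\tau_v)\le\Phi_{v-1}$, and also $\phi(1)\le\Phi_{v-1}$ by convexity. So
$\Phi_v\le\Phi_{v-1}$ whether or not $v$ belongs to the input.
\end{proof}

\subsection{Relation to earlier algorithms}

The algorithm of~\cite{ST2} builds a sequence of hypergraphs of decreasing
uniformity, and the $r!$ comes from losses along that sequence. Here there is
no such sequence. The vector $z$ treats a vertex of $T$ as a sampled vertex and
an excluded vertex as one replaced by its mean. Convexity says that the
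replacement does no harm.

The proof of Lemma~\ref{lem:key} is an instance of the method of conditional
expectations of Erd\H os and Selfridge~\cite{ES}. Averaging over a random
future is also a familiar device in sequential prediction; see
Cover~\cite{Cov} and Rakhlin, Shamir and Sridharan~\cite{RSS}. A potential
defined by a random set drives the hard-core algorithm of~\cite{CS}, which
however chooses its own order for the vertices. Random fingerprints appear in
the probabilistic containers of Nenadov~\cite{N}.

\section{Analysis of the algorithm}

Each container theorem now comes from a suitable choice of $\Phi$. We shall
several times use the inequality
\begin{equation}\label{eq:sum}
\sum_{0\le j\le k}\frac{y^j}{j!}\le\Bigl(\frac yk\Bigr)^k\sum_{j\ge0}\frac{k^j}{j!}
=\Bigl(\frac{\ee y}k\Bigr)^k\qquad(y\ge k>0).
\end{equation}
In \S\S\ref{subsec:random}--\ref{subsec:large} every $\tau_v$ equals $\tau$, so
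$x$ is $1/\tau$ times the indicator vector of $R=R_\tau$.

\subsection{Random subsets and the proof of Theorem~\ref{thm:random}}
\label{subsec:random}

We may assume that $\alpha(\tau)+2\mu_{\max}/\tau<1$, since otherwise
$C=[n]$ will do. Define
\[
\kappa(y)=\min_{J\in\I}\sum_{v\notin J}\mu(v)y_v
\]
and
\[
\Phi(y)=1-\kappa(y)+\Bigl(\sum_v\mu(v)y_v-1\Bigr)^2
+\Bigl(\frac1n\sum_vy_v-1\Bigr)^2 .
\]
As a minimum of linear functions $\kappa$ is concave, so $\Phi$ is convex. We
have $\tau\kappa(x)=\mu(R)-\max_{J\in\I}\mu(J\cap R)$, and therefore
\begin{equation}\label{eq:kappa}
\E\kappa(x)=1-\alpha(\tau).
\end{equation}
Each $x_v$ has variance less than $1/\tau$. Both $\sum_v\mu(v)^2$ and $1/n$ are
at most $\mu_{\max}$, so each of the two squares has expectation at most
$\mu_{\max}/\tau$. Hence $\E\Phi(x)\le\alpha(\tau)+2\mu_{\max}/\tau$.

Run the rule of Lemma~\ref{lem:key} on $I\in\I$. Outside $I$, the vector $z$ is
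the indicator of $[n]\setminus C$, and this set is disjoint from $I$. Taking
$J=I$ gives $\kappa(z)\le1-\mu(C)$. Thus
\[
\mu(C)+\Bigl(\sum_v\mu(v)z_v-1\Bigr)^2+\Bigl(\frac1n\sum_vz_v-1\Bigr)^2
\le\Phi(z)\le\alpha(\tau)+\frac{2\mu_{\max}}\tau<1 .
\]
This proves (d). It also shows that $\sum_v\mu(v)z_v\le2$ and
$\sum_vz_v\le2n$. Since $z\ge0$, and $z_v=1/\tau$ on $T$, we obtain (b)
and~(c).\qed

\subsection{Co-degrees and the proof of Theorem~\ref{thm:main}}

We may assume that $\zeta<1/4r$, or else (d) is trivial. Let $\I$ be the family
of sets satisfying either sparsity condition of the theorem; it includes the
independent sets. Let $\mu$ be degree measure. By Theorem~\ref{thm:random} it
is enough to prove
\[
2\mu_{\max}/\tau\le\zeta/2\qquad\text{and}\qquad
\alpha(\tau)\le1-1/r+7\zeta/2 .
\]

For every vertex $v$ we have
$(r-1)d(v)=\sum_{u\ne v}d(\{u,v\})\le\sum_ud^{(2)}(u)=\delta_2\tau nd$. Also
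$(r-1)\delta_2\le r\gamma(G,\tau)\le r\zeta^2$. Therefore
\begin{equation}\label{eq:mumax}
\frac{\mu_{\max}}\tau\le\frac{\delta_2}{r-1}\le r\zeta^2\le\frac\zeta4 ,
\end{equation}
which is the first inequality.

For the second, let
\[
D_v=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u .
\]
Then $\E D_v=d(v)$, and $D_v$ is independent of $x_v$. The terms belonging to
edges $e$ and $f$ have covariance $\tau^{1-|e\cap f|}-1$, which vanishes if
$e\cap f=\{v\}$. The $j$-sets containing $v$ have total degree
$\binom{r-1}{j-1}d(v)$. Grouping pairs of edges by their intersection, we get
\[
\operatorname{Var}D_v\le\sum_{\sigma\ni v,\ |\sigma|\ge2}d(\sigma)^2\tau^{1-|\sigma|}
\le d(v)\sum_{j=2}^r\binom{r-1}{j-1}d^{(j)}(v)\tau^{1-j}.
\]
Summing over the vertices of positive degree gives
\begin{equation}\label{eq:var}
\E\sum_vx_v\frac{(D_v-d(v))^2}{d(v)}\le r\gamma(G,\tau)\,nd\le r\zeta^2nd .
\end{equation}

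Let $J\in\I$ attain the minimum in $\kappa(x)$, and write $a=\E\kappa(x)$. An
edge inside $R$ either lies inside $J$ or has a vertex outside $J$. So
\begin{equation}\label{eq:split}
\sum_{e\in E(G)}\prod_{u\in e}x_u\le\tau^{-r}e(G[J\cap R])+\sum_{v\notin J}x_vD_v .
\end{equation}
The left side has expectation $e(G)=nd/r$. Whichever sparsity condition $J$
satisfies, we have
\[
e(G[J\cap R])\le2r\zeta\tau^re(G)+\zeta\tau^{r-1}e(G)|R|/n .
\]
Hence the first term on the right of~\eqref{eq:split} has expectation at most
$(2r+1)\zeta e(G)\le5\zeta nd/2$. For the second term, note that
$\E\sum_{v\notin J}x_vd(v)=a\,nd$. By the Cauchy--Schwarz inequality
and~\eqref{eq:var},
\[
\E\sum_{v\notin J}x_v\,|D_v-d(v)|\le\sqrt{a\,nd}\,\sqrt{r\zeta^2nd}
=\zeta\sqrt{ra}\;nd .
\]
Altogether $1/r\le5\zeta/2+a+\zeta\sqrt{ra}$. Either $a\ge1/r$ or
$\sqrt{ra}\le1$, and in both cases $a\ge1/r-7\zeta/2$. By~\eqref{eq:kappa},
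this is the required bound on $\alpha(\tau)$.\qed

\subsection{Large uniformity and the proof of Theorem~\ref{thm:large}}
\label{subsec:large}

Write $W=W_p(G)$. For $0<s<1$, let $Z(s)$ be the probability that $R_s$ is
independent. Let $X$ be $R_s$ conditioned on being independent, and let $b(X)$
be the number of vertices $u$ for which $X\cup\{u\}$ contains an edge.

The next lemma is essentially \cite[Lemma~3.3]{CC}, which Campos and Cheng
attribute to ChatGPT. It adapts the minimal fragments of Park and
Pham~\cite{PP}. We include the short proof.

\begin{lem}\label{lem:switch}
We have $W\le\ee^{rp/s}\,\E b(X)$.
\end{lem}

\begin{proof}
Let $\mathcal F(X)$ consist of the minimal sets among the sets $e\setminus X$,
$e\in E(G)$. This is a cover of $G$. Given $X$ and $F\in\mathcal F(X)$ with
$|F|=k$, let $u$ be the least element of $F$ and put
$X'=X\cup(F\setminus\{u\})$. By minimality, every edge inside $X\cup F$
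contains $F$, and there is at least one such edge. So $X'$ is independent and
$u$ is counted by $b(X')$.

Given $X'$ and $u$, fix one edge inside $X'\cup\{u\}$. The set
$F\setminus\{u\}$ lies within this edge, so there are at most
$\binom{r-1}{k-1}$ choices for $F$, and $F$ determines $X$. The probability of
the outcome $X$ is $((1-s)/s)^{k-1}\le s^{1-k}$ times that of $X'$. Hence
\[
W\le\E\sum_{F\in\mathcal F(X)}p^{|F|-1}
\le\sum_{k=1}^r\binom{r-1}{k-1}\Bigl(\frac ps\Bigr)^{k-1}\E b(X)
\le\ee^{rp/s}\,\E b(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\tau=32rp/\eps^3$. If $\tau\ge1$ we take $T=C=I$. This suffices because
the singletons outside $I$ form a cover, so that $|I|\le n-W$. Assume now that
$\tau<1$, and put $\eta=\eps/2$ and $t=\eta\tau=16rp/\eps^2$.

Differentiating with respect to the probability of each vertex in turn (Russo's
formula) gives $-Z'(s)=Z(s)\,\E b(X)/(1-s)$. For $\eps t/4\le s\le t$ we have
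$rp/s\le\eps/4$, so Lemma~\ref{lem:switch} gives
$-Z'(s)/Z(s)\ge(1-\eps/4)W$. Integrating over this range,
\begin{equation}\label{eq:Z}
-\log Z(t)\ge(1-\eps/4)^2\,Wt\ge(1-\eps/2)Wt .
\end{equation}

Let $h(R)$ be the least number of vertices whose deletion makes $R=R_\tau$
independent. Retaining each vertex of $R$ with probability $\eta$ produces a
copy of $R_t$. Given $R$, this copy is independent with probability at least
$(1-\eta)^{h(R)}$. By Jensen's inequality, $Z(t)\ge(1-\eta)^{\E h(R)}$. Since
$-\log(1-\eta)\le\eta/(1-\eta)$, it follows from~\eqref{eq:Z} that
\[
\E h(R)\ge\frac{1-\eta}\eta\,(1-\eps/2)Wt\ge(1-\eps)W\tau .
\]

Apply Theorem~\ref{thm:random} to the independent sets, with uniform measure.
Here $\alpha(\tau)=1-\E h(R)/(\tau n)$ and $\mu_{\max}=1/n$. We obtain
$|T|\le2\tau n$ and $|C(T)|\le n-(1-\eps)W+2/\tau$, which give (b) and~(c).

Finally, let $G$ be a $d$-regular $r$-graph satisfying~\eqref{eq:dag}. Any
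cover $\mathcal F$ has
\[
nd/r\le\sum_{\sigma\in\mathcal F}d(\sigma)\le d\sum_{\sigma\in\mathcal F}p^{|\sigma|-1},
\]
so $W\ge n/r$. Also $(r-1)d=\sum_{u\ne v}d(\{u,v\})\le npd$, so $1/p\le n$. The
last assertion now follows from~(c).
\end{proof}

\subsection{Making containers online}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
We may assume that $\I$ is non-empty. If $k<1$ then $\mathcal S=\{\emptyset\}$,
and the rule ``$v\notin D(\emptyset)$'' works. So let $k\ge1$. Put
\[
\nu(v)=\frac{\mu(v)+1/n}2,\qquad\lambda=\frac8\eps\log\frac4\eps,\qquad
\tau_v=1-\ee^{-\lambda k\nu(v)} .
\]
Then $0<\tau_v<1$ and $\sum_v\tau_v\le\lambda k$. Define
\[
\Psi(y)=\sum_{S\in\mathcal S}\ \prod_{v\in S}\tau_vy_v
\prod_{v\notin D(S)}\frac{1-\tau_vy_v}{1-\tau_v},\qquad
\Phi(y)=\frac{\Psi(y)}{(\ee\lambda)^k}+\frac1{\lambda k}\sum_v\tau_vy_v .
\]
Since $S\subset D(S)$, these functions are affine in each variable.
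By~\eqref{eq:sum},
\[
\E\Psi(x)=\sum_{S\in\mathcal S}\prod_{v\in S}\tau_v
\le\sum_{j\le k}\frac{(\lambda k)^j}{j!}\le(\ee\lambda)^k .
\]
So $\E\Phi(x)\le2$.

Run the rule of Lemma~\ref{lem:key} on $I\in\I$. As $0\le\tau_vz_v\le1$, every
term of $\Phi(z)$ is non-negative. Hence $|T|\le\sum_v\tau_vz_v\le2\lambda k$,
which is~(b), and $\Psi(z)\le2(\ee\lambda)^k$.

Now $T\in\I$, so $S\subset T\subset D(S)$ for some $S\in\mathcal S$. Consider
the corresponding term of $\Psi(z)$. The vertices of $S$ contribute a factor
$1$. A vertex $v\notin D(S)$ is not in $T$. It contributes $1$ if $v\notin C$,
and $\ee^{\lambda k\nu(v)}$ if $v\in C$. Thus
$\exp\{\lambda k\,\nu(C\setminus D(S))\}\le2(\ee\lambda)^k$. Since
$2\ee\lambda\le64\ee/\eps^2\le(4/\eps)^4$, we conclude that
\[
\nu(C\setminus D(S))\le\frac{\log(2\ee\lambda)}\lambda\le\frac\eps2 .
\]
This implies~(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
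The statement of the corollary with the word ``online'' omitted is
\cite[Corollary~1.3]{ST2}. Let $c_0$ be its constant for $r$ and $\eps/2$. Put
$K=(32r/\eps)\log(8r/\eps)$ and $c=c_0K^{-r}$. That result then applies with
$\tau/K$ in place of $\tau$. It gives fingerprints $S$ of size at most
$\tau n/K$, whose containers $D(S)$ span at most $\eps e(G)/2$ edges.

Apply Theorem~\ref{thm:convert} with degree measure and with $\eps/2r$ in place
of $\eps$. Then $|T|\le\tau n$, and
\[
e(G[C(T)])\le e(G[D(S)])+nd\,\mu(C(T)\setminus D(S))\le\eps e(G).\qedhere
\]
\end{proof}

\section{List colouring}

We follow the plan of~\cite{ST1}. The vertices are ordered by degree, the lists
are random, and the online property permits a union bound within an initial
segment of the vertices. The gain comes from Theorem~\ref{thm:main}(d).

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Fix $0<\eps<1/3$. Choose $\zeta>0$ so small that
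$1/r-6\zeta\ge r^{-(1-2\eps)/(1-3\eps)}$. Let $d$ be large, write
$D=d^{1/(r-1)}$, and put
\[
\ell=\lfloor(1-3\eps)\log_rD\rfloor,\quad t=\ell^2,\quad\tau=D^{-1+\eps},\quad
\rho=D^{-1+2\eps},\quad\theta=\frac{8t\tau}\zeta,\quad
w_0=\Bigl\lfloor\frac\zeta{2\tau}\Bigr\rfloor .
\]
Note that $(1/r-6\zeta)^\ell\ge\rho$. It suffices to show that
$\chi_l(G)>\ell$.

Label the vertices so that $d(1)\ge\cdots\ge d(n)$. The hypothesis gives
$\delta_j\le D^{-\eps(j-1)+o(1)}$, so $\gamma(G,\tau)\le\zeta^2$. Let $C$ be
the function given by Theorem~\ref{thm:main}. By~\eqref{eq:mumax} we have
$\mu_{\max}\le\tau$, and so $\mu([w_0])\le\zeta/2$.

For a tuple $\mathbf T=(T_1,\ldots,T_t)$ of subsets of $[n]$, define
\[
M(v)=\{c\in[t]:v\notin C(T_c)\},\qquad
A(\mathbf T)=\{v:|M(v)|\ge(1/r-5\zeta)t\}.
\]
Call $(w,\mathbf T)$ a \emph{test} if $w_0<w\le n$, each $T_c$ lies in $[w]$,
$\sum_c|T_c|\le\theta w$, and $|A(\mathbf T)\cap[w]|\ge\zeta w/4$. A list
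assignment $L$ \emph{passes} the test if $L(v)\subset M(v)$ for some $v\le w$.

\emph{Some assignment passes every test.} Choose the lists independently and
uniformly from the $\ell$-subsets of $[t]$. If $v\in A(\mathbf T)$ then
$L(v)\subset M(v)$ with probability at least
$(1/r-5\zeta-\ell/t)^\ell\ge\rho$. So a given test is failed with probability
at most $\ee^{-\rho\zeta w/4}$. By~\eqref{eq:sum}, the number of tests with a
given $w$ is at most $(\ee t/\theta)^{\theta w}$. This is at most
$\ee^{\rho\zeta w/8}$, because $\theta\log(\ee t/\theta)=D^{-1+\eps+o(1)}$.
Thus some test is failed with probability at most
\[
\sum_{w>w_0}\ee^{-\rho\zeta w/8}\le\frac8{\rho\zeta}\,\ee^{-\rho\zeta w_0/8},
\]
which is less than $1$ because $\rho w_0=D^{\eps+o(1)}$. Fix an assignment $L$
that passes every test.

\emph{There is no colouring from these lists.} Suppose there is one. Its colour
classes $I_1,\ldots,I_t$ are independent; let $\mathbf T$ be the tuple of their
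fingerprints. By Theorem~\ref{thm:main}(d),
$\sum_v\mu(v)|M(v)|/t\ge1/r-4\zeta$, and hence $\mu(A(\mathbf T))\ge\zeta$. So
$A'=A(\mathbf T)\setminus[w_0]$ has measure at least $\zeta/2$.

Let $s(v)$ be the number of $c$ with $v\in T_c$. By
Theorem~\ref{thm:main}(b), $\sum_v\mu(v)s(v)\le2t\tau=\theta\zeta/4$. Therefore
the function $g(v)=\mathbf 1_{A'}(v)-\zeta/4-s(v)/\theta$ satisfies
\[
0\le\sum_v\mu(v)g(v)=\sum_{w=1}^n\bigl(\mu(w)-\mu(w+1)\bigr)\sum_{v\le w}g(v),
\]
where $\mu(n+1)=0$. The differences $\mu(w)-\mu(w+1)$ are non-negative and not
all zero, so $\sum_{v\le w}g(v)\ge0$ for some $w$. For this $w$ we have
$|A'\cap[w]|\ge\zeta w/4$, which forces $w>w_0$, and we have
$\sum_c|T_c\cap[w]|\le\theta w$.

Since $C$ is online, replacing each $T_c$ by $T_c\cap[w]$ does not alter $M(v)$
for $v\le w$. So $w$ and the truncated tuple form a test, and
$L(v)\subset M(v)$ for some $v\le w$. But the colour $c$ of $v$ lies in $L(v)$,
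and $v\in I_c\subset C(T_c)$, so $c\notin M(v)$. This is a contradiction.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The converse of Theorem~\ref{thm:random}}

The following is a form of the usual union bound for containers; compare
\cite[Lemma~10.3]{ST1}. Combined with Theorem~\ref{thm:random}, it shows that
if any construction gives containers of size $an$ from fingerprints of size
$\tau n\ge1$, then that theorem gives containers of size $(a+\eps)n$ from
fingerprints of size $O_\eps(\tau n)$.

\begin{prop}\label{prop:converse}
Let $\mu$ be uniform, let $\I$ be closed under taking subsets, and let
$a\le1$. Suppose that each $I\in\I$ satisfies $S\subset I\subset D(S)$ for some
$S$ with $|S|\le\tau n$ and $|D(S)|\le an$. Then
$\alpha(K\tau)\le a+(3+\log K)/\sqrt K$ whenever $1\le K<1/\tau$.
\end{prop}

\begin{proof}
Let $R=R_{K\tau}$ and $\lambda=1/\sqrt K$. Let $Y$ be the largest size of a
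member of $\I$ inside $R$, so $\E Y=\alpha(K\tau)K\tau n$. That member has its
fingerprint inside $R$. Summing over the fingerprints $S$ and
using~\eqref{eq:sum},
\begin{align*}
\E\,\ee^{\lambda Y}
&\le\sum_S\E\bigl[\mathbf 1_{S\subset R}\,\ee^{\lambda|R\cap D(S)|}\bigr]
\le\sum_S(K\tau\ee^\lambda)^{|S|}\exp\{(\ee^\lambda-1)K\tau an\}\\
&\le(\ee^2K)^{\tau n}\exp\{(\lambda+\lambda^2)K\tau an\}.
\end{align*}
Now apply Jensen's inequality, take logarithms, and divide by
$\lambda K\tau n$.
\end{proof}

\subsection{Sparse containers and degree measure}

Theorem~\ref{thm:main} has $\mu(T)$ small, and Corollary~\ref{cor:sparse} has
$G[C]$ sparse. No online function achieves both in general. The example is the
hypergraph of local checks of the Hadamard code.

\begin{prop}
For each $k\ge1$ there is a simple $3$-graph $G$ of minimum degree $k$ with the
following property. For every online function $C$, some independent set $I$ has
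no subset $T$ with $I\subset C(T)$, $\mu(T)\le1/150$ and
$e(G[C(T)])\le e(G)/100$.
\end{prop}

\begin{proof}
The first vertices are $1,\ldots,k$. They are followed by two copies $V$ and
$V'$ of $\mathbb F_2^k$, whose standard basis is $u_1,\ldots,u_k$. For each
$i\in[k]$ and $y\in\mathbb F_2^k$ there is an edge consisting of $i$, of
$y\in V$ and of $y+u_i\in V'$. This hypergraph is simple and has minimum
degree~$k$. Moreover $e(G)=k2^k$, and $\mu(i)=1/3k$ for $i\in[k]$.

For $Q\subset[k]$, let $I_Q$ consist of $Q$ together with those $y$, in both
copies, for which $\sum_{i\in Q}y_i=0$. This set is independent. Each
$i\in[k]\setminus Q$ lies in at least $2^{k-1}$ edges whose other two vertices
are in $I_Q$.

Suppose that every $I_Q$ has a subset $T$ as described. Then
$|T\cap[k]|\le k/50$, and the set $P=(C(T)\cap[k])\setminus Q$ also has size at
most $k/50$. Since $C$ is online, $T\cap[k]$ and $P$ together determine $Q$.
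By~\eqref{eq:sum} this gives $2^k\le(50\ee)^{2k/50}$, which is false.
\end{proof}

\subsection{The dependence on the uniformity}

\begin{prop}\label{prop:log}
Let $0<\eps<1$ and let $r$ be large in terms of $\eps$. For arbitrarily small
$p$ there is a regular $r$-graph $G$ satisfying~\eqref{eq:dag} with the
following property. For every rule in the sense of~\S\ref{subsec:form}, some
independent set $I$ has
\[
|T(I)|\ge\tfrac12\,pn\log r\qquad\text{or}\qquad|C(I)|\ge(1-\eps/r)n .
\]
\end{prop}

\begin{proof}
Let $q$ be large in terms of $r$, and put $p=1/q$ and $n=rq$. Let $A$ be the
first $(r-1)q$ vertices and $B$ the last $q$. For each $b\in B$ choose,
independently and uniformly, a partition of $A$ into $r-1$ classes of size $q$.
An edge consists of some $b\in B$ and one vertex from each class of its
partition. Then $G$ is $q^{r-1}$-regular and $d(\sigma)\le q^{r-|\sigma|}$,
so~\eqref{eq:dag} holds.

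Say that $S\subset A$ \emph{completes} $b$ if it meets every class of the
partition of $b$. Let $|S|<\frac12r\log r$. As $q\to\infty$, the classes of the
elements of $S$ become independent and uniform. By the coupon collector
estimate, if $r$ and then $q$ are large, $S$ completes a given $b$ with
probability at most $4^{-1/\eps}$. So $S$ completes at least $\eps q$ vertices
with probability at most $2^q4^{-q}=2^{-q}$. The number of such sets $S$ is
polynomial in $q$. We may therefore fix partitions for which each of them
completes fewer than $\eps q$ vertices.

Given a rule, let $S=T(A)$. If $|S|\ge\frac12r\log r=\frac12pn\log r$, take
$I=A$. Otherwise let $I$ consist of $S$ and all the vertices of $B$ that $S$
does not complete. This set is independent. The run on $I$ agrees with the run
on $A$ until $B$ is reached, so no vertex of $A$ is removed. Thus
$C(I)\supset A\cup I$, and $|C(I)|\ge n-\eps q$.
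\end{proof}

\begin{rem}
The factor $r$ in Theorem~\ref{thm:large} enters only through~\eqref{eq:Z},
which we proved for $t$ of order $rp$. Campos and Cheng
\cite[Conjecture~1.3]{CC} conjecture that such an inequality, with a smaller
constant, holds once $t$ is of order $p\log r$. For regular $r$-graphs
satisfying~\eqref{eq:dag} with $p<1/4r$, their conjecture and the rest of our
proof would give online containers of size $(1-\Omega(1/r))n$ with fingerprints
of size $O(pn\log r)$. This would match Proposition~\ref{prop:log}.
\end{rem}

\end{document}
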